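# Hölder estimates of all orders and the sharp loss of Gevrey regularity for $\mu$-transmission boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Dirichlet problem for $(-\Delta)^a$, or for any operator with an even positive homogeneous symbol of degree $2a$, the quotient $u/d^a$ gains $a$ derivatives over the data in Hölder norms. We determine how the constant in this estimate grows with the order $k$. On every smooth bounded domain, the leading constant is $O(C^k\tau_k^k)$ if and only if the symbol lies in the Denjoy–Carleman class defined by $k!\,\tau_k^k$.

We also extend the regularity theory of elliptic $\mu$-transmission problems, with Dirichlet, Neumann-type or nonlocal conditions, to such classes. A loss appears in the normal direction. If the data, the boundary and the $x$-dependence are of Gevrey order $s$, and the symbol is of Gevrey order $r\le s$ in $\xi$, then $u/d^\mu$ is of Gevrey order $s+r-1$. This order is optimal.

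---

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be smooth and bounded. Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and vanish to first order at $\partial\Omega$. Building on [G15], Grubb proved in [G14] regularity and Fredholm theorems for elliptic pseudodifferential operators ($\psi$do's) with the $\mu$-transmission property. They cover Dirichlet, Neumann-type and nonlocal boundary conditions, in the Besov and Triebel–Lizorkin scales. For the homogeneous Dirichlet problem for $(-\Delta)^a$, $0<a<1$, they give, apart from some integer cases,

$$f\in L_\infty\implies u/d^a\in C^a(\overline\Omega),\qquad f\in C^{k+t}\implies u/d^a\in C^{k+a+t}(\overline\Omega).\tag{0.1}$$

Later work has mainly weakened the smoothness assumptions. See Ros-Oton and Serra [RS16] and Grube and Ros-Oton [GR26] for rough kernels, Abatangelo and Ros-Oton [AR20] and Abels and Grubb [AG23] for domains of finite smoothness, and Ros-Oton and Weidner [RW24] for the Neumann-type condition. In these works the order of regularity is fixed, and the dependence of the constants on it is left open. In the analytic category, Boutet de Monvel [B69] proved the mapping property of transmission operators and the analyticity of solutions within his calculus. Faustmann, Marcati, Melenk and Schwab [FMMS22] obtained weighted analytic estimates for $(-\Delta)^a$ on polygons.

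We show that the growth of the constants is governed by the $\xi$-regularity of the symbol, an effect that is invisible both in $C^\infty$ and in the analytic class. Let $\mathcal A^\sigma$ consist of the functions whose derivatives of order $k$ are $O(C^kk!\,\sigma_k^k)$, for a weight $\sigma$ as in Section 1. The Gevrey class $G^s$ has $\sigma_k=(k+1)^{s-1}$. Our first result sharpens (0.1) to

$$\|D^k(u/d^a)\|_{C_*^{a+t}}\le C^{k+1}\tau_k^k\sum_{j\le k}\lambda_k^{k-j}\|D^jf\|_{C^t}\quad\text{for all }k.\tag{0.2}$$

*On any smooth bounded domain, (0.2) holds with some $C$ and $\lambda_k$ if and only if the symbol is in $\mathcal A^\tau$ on the unit sphere.* When $\partial\Omega$ is of class $\mathcal A^\sigma$, $\sigma\ge\tau$, one can take $\lambda_k=(k+1)\sigma_k$.

The second result concerns variable-coefficient operators and systems of any complex order and type, with all the elliptic boundary conditions of [G14]. If the operators are $\mathcal A^\sigma$ in $x$ and $\mathcal A^\tau$ in $\xi$, with $\tau\le\sigma$, then locally

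$$\text{boundary and data in }\mathcal A^\sigma\implies u/d^\mu\in\mathcal A^{\sigma\tau}.\tag{0.3}$$

The product $\sigma\tau$ cannot be improved. In particular, the natural Gevrey version of the theorem of [G14] is false: when everything is of class $G^s$, the quotient is in general only in $G^{2s-1}$. For symbols analytic in $\xi$ there is no loss, and the Fredholm theorem holds in every $\mathcal A^\sigma$.

The optimality of (0.3) is shown at flat boundary points. For curved boundaries we prove the necessity of the symbol condition for (0.2), but not for (0.3).

The division into tangential and normal estimates follows Morrey and Nirenberg [MN57]. The tangential step uses the parameter trick of Angenent [A90], localized as in Escher, Prüss and Simonett [EPS03]. In the normal step, we expand the symbol at the conormal direction to an order depending on the derivative being estimated.

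*Outline.* Section 1 introduces the classes. Section 2 treats (0.2), borrowing a local estimate that is proved in Section 3. Section 4 derives (0.3) and the Fredholm theorem. The Appendix contains the half-space calculations and the optimality of (0.3).

## 1. Preliminaries

### 1.1 Weights

A *weight* is a nondecreasing sequence $\sigma=(\sigma_k)_{k\ge0}$ with $\sigma_0=1$ and $\sigma_{2k+1}\le C_\sigma\sigma_k$. Products and maxima of weights are weights. Put $[k]_\sigma=k!\,\sigma_k^k$. Since $\sigma_j\le C_\sigma\sigma_k(1+\frac j{k+1})^{\log_2C_\sigma}$, we have for every $\varepsilon>0$

$$\sigma_k\le C^k,\qquad \sigma_j^k\le C_\varepsilon^ke^{\varepsilon j}\sigma_k^k,\qquad \tbinom{j+k}j[j]_\sigma[k]_\sigma\le[j+k]_\sigma\le C^{j+k}[j]_\sigma[k]_\sigma.\tag{1.1}$$

We say that $g\in\mathcal A^\sigma(U)$, *with constant $C$*, if $|\partial^\alpha g|\le C^{|\alpha|+1}[|\alpha|]_\sigma$ on $U$ for all $\alpha$. These are Denjoy–Carleman classes of moderate growth. They include the analytic class ($\sigma=1$), the Gevrey classes, and quasianalytic classes such as $\sigma_k=\log(e+k)$.

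They are stable under products, differentiation, division by a coordinate, composition and inversion of maps, cf. [K79]. For composition, this follows from Faà di Bruno's formula and the inequality $\prod_{i\le j}\sigma_{k_i}^{k_i}\le C^k\sigma_k^{k-j}$, valid when $k_i\ge1$ and $\sum k_i=k$. Thus the resulting constants depend on $\sigma$ only through $C_\sigma$.

We use Ehrenpreis cutoffs ([H83], Th. 1.4.2 and Sect. 8.4). Given a compact set and a neighborhood of it, these are functions $\chi_N$, equal to 1 on the set and supported in the neighborhood, with

$$|\partial^{\alpha+\beta}\chi_N|\le C_\beta(CN)^{|\alpha|}\quad\text{for }|\alpha|\le N\text{ and all }\beta .$$

### 1.2 Operators

All $\psi$do's are classical, and they may be matrix-formed.

**Definition 1.1.** Let $\tau\le\sigma$ be weights. A $\psi$do of order $m\in\mathbb C$ is *of class $(\sigma,\tau)$* if its kernel is locally $\mathcal A^\sigma$ off the diagonal and, near each point of the diagonal, equals

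$$(2\pi)^{-n}\int_{|\xi|\ge R_0}e^{i(x-y)\cdot\xi}q(x,y,\xi)\,d\xi+K_0(x,y),\qquad K_0\in\mathcal A^\sigma.\tag{1.2}$$

Here we require that, with $q_j$ homogeneous of degree $m-j$ in $\xi$, and for all $J\ge0$, $\alpha$, $\beta$,

$$\Big|\partial_{x,y}^\beta\partial_\xi^\alpha\Big(q-\sum_{j<J}q_j\Big)\Big|\le C^{1+J+|\alpha|+|\beta|}[J]_{\sigma\tau}[|\beta|]_\sigma[|\alpha|]_\tau\,|\xi|^{\operatorname{Re}m-J-|\alpha|}.\tag{1.3}$$

We set $q=0$ for $|\xi|<R_0$. Letting $|\xi|\to\infty$ shows that $q_J$ also satisfies the bound in (1.3). For $\tau=1$ the definition is modelled on Boutet de Monvel and Krée [BK67].

**Lemma 1.2.** *1° A kernel satisfying (1.2)–(1.3) is locally $\mathcal A^\sigma$ off the diagonal.*

*2° The form (1.2)–(1.3) is preserved under $\mathcal A^\sigma$ coordinate changes.*

*Proof.* 1°. To estimate a derivative of order $N$, split the integral by an Ehrenpreis cutoff in $\xi$ equal to 1 for $|\xi|\le2R_0$. The compactly supported part contributes at most $C^N[N]_\sigma$. In the other part, consider a term where $j$ derivatives fall on the exponential. Integrate by parts $j+n+1+\lceil|m|\rceil$ times in a variable $\xi_i$ with $|x_i-y_i|\ge c$. This gives the bound $C^N(N\tau_N)^j(N\sigma_N)^{N-j}\le C_1^N[N]_\sigma$.

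2°. We use Kuranishi's substitution. For a diffeomorphism $\varkappa$, write $\varkappa(x)-\varkappa(y)=M(x,y)(x-y)$ and put $G={}^tM^{-1}$. The new amplitude is

$$q(\varkappa(x),\varkappa(y),G\xi)\,|\det G\,\det\varkappa'(y)|,\tag{1.4}$$

integrated over $|G\xi|\ge R_0$. Replacing this region by $|\xi|\ge R_1$, with $R_1$ large, changes the kernel by an $\mathcal A^\sigma$ function. This is seen in polar coordinates, where the radial limits are $R_0/|G\omega|$ and $R_1$.

To verify (1.3), rescale the remainders to $|\xi|\approx1$ and apply $\partial_\xi^\alpha$ first. This gives at most $n^{|\alpha|}$ terms, each a $\xi$-derivative of order $|\alpha|$ of the old remainder, multiplied by $|\alpha|$ entries of $G$. By (1.1) and $\tau\le\sigma$, such a derivative is $C^{J+|\alpha|}[J]_{\sigma\tau}[|\alpha|]_\tau$ times a function that is $\mathcal A^\sigma$ in all variables, with a fixed constant. Stability under composition and products now gives (1.3). $\square$

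For example, a homogeneous multiplier of positive order is of class $(\tau,\tau)$ when its symbol is $\mathcal A^\tau$ on the sphere. An elliptic symbol $(\sum a_{jk}(x)\xi_j\xi_k)^a$ with real $a_{jk}\in\mathcal A^\sigma$ gives class $(\sigma,1)$.

### 1.3 Spaces and boundary problems

We use the notation $r^+$, $e^+$, $\dot H^s$, $\overline H^s$, $H^{\mu(s)}$, $\mathcal E_\mu$ and $C_*^s=B^s_{\infty,\infty}$ of [G14], with $L_2$-based Sobolev spaces. At the boundary we use normal coordinates, where $x_n$ is the distance to $\partial\Omega$. An operator with symbol $p\sim\sum p_j$ is *of type $\mu$* when

$$\partial_x^\beta\partial_\xi^\alpha p_j(x,0,-1)=e^{i\pi(m-2\mu-j-|\alpha|)}\partial_x^\beta\partial_\xi^\alpha p_j(x,0,1)\quad\text{at }x_n=0.\tag{1.5}$$

This condition is coordinate invariant.

Let $I^\mu=(x_n)_+^\mu/\Gamma(\mu+1)$, continued analytically in $\mu$. The elements of $\mathcal E_\mu$ are locally of the form

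$$u=\sum_{j<k}(\gamma_{\mu,j}u)(x')\,I^{\mu+j}+e^+x_n^{\mu+k}g,\qquad \operatorname{Re}\mu+k>-1,\tag{1.6}$$

with $\gamma_{\mu,j}u$ and $g$ smooth. We recall from [G15] that $\bigcap_sH^{\mu(s)}(\overline\Omega)=\mathcal E_\mu(\overline\Omega)$, and that $H^{\mu(s)}\subset H^{\operatorname{Re}\mu}(\mathbb R^n)$ for $s\ge\operatorname{Re}\mu$.

Let $P$ be of order $m$ and type $\mu$. We consider boundary operators $T=(T_1,\dots,T_M)$, $M\ge0$, where

$$T_ju=\gamma_0r^+B_ju+\sum_lS_{jl}\gamma_{\mu,l}u.$$

Here $B_j$ is of type $\mu$, with an order of real part $\le m_j$, and $S_{jl}$ is a differential operator on $\partial\Omega$ of order $\le m_j-\operatorname{Re}\mu-l$. Call $s$ *admissible* if $s\ge\operatorname{Re}\mu$ and $s>m_j+\frac12$ for all $j$. For such $s$, Th. 3.2 1° and (3.8) of [G14] give the continuity of

$$\mathcal P=\{r^+P,T\}\colon H^{\mu(s)}(\overline\Omega)\to Y^s=\overline H^{s-\operatorname{Re}m}(\Omega)\times\prod_jH^{s-m_j-1/2}(\partial\Omega).\tag{1.7}$$

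We shall reduce orders with the powers of the one-dimensional operators $L_\pm=1\pm\partial_n$, which preserve support in $\pm x_n\ge0$. Let $Q_\varrho=\,]-\varrho,\varrho[^n$ and $Q_\varrho^+=Q_\varrho\cap\mathbb R^n_+$. The estimates we aim for are

$$|\partial^\alpha g|\le C^{|\alpha|+1}[|\alpha|]_\sigma\,\tau_{\alpha_n}^{\alpha_n}\quad\text{for all }\alpha.\tag{1.8}$$

**Lemma 1.3.** *Let $u\in\mathcal E_\mu(\overline{\mathbb R}{}^n_+)$ have compact support. Then $v=L_+^\mu u$ is in $e^+\mathcal S(\overline{\mathbb R}{}^n_+)$. If $v$ satisfies (1.8) on $Q_\varrho^+$, so does $u/x_n^\mu$. The converse holds when $\operatorname{Re}\mu>-1$.*

*Proof.* The operator $L_+^{-c}$ is convolution in $x_n$ with $e^{-x_n}I^{c-1}$. Hence

$$e^{x_n}u=I^{\mu-1}*(e^{x_n}v),\qquad e^{x_n}v=I^{-\mu-1}*(e^{x_n}u).$$

For $\operatorname{Re}b>-1$ and an integer $l\ge0$ with $\operatorname{Re}c+l>0$,

$$I^{c-1}*(e^+x_n^bg)=\partial_n^l\Big(e^+\frac{x_n^{b+c+l}}{\Gamma(c+l)}\int_0^1(1-y)^{c+l-1}y^bg(x',yx_n)\,dy\Big).$$

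The first assertion follows from (1.6), the identity $I^{-\mu-1}*I^{\mu+j}=I^j$, and the case $(b,c)=(\mu+k,-\mu)$. The other two follow from the cases $(0,\mu)$ and $(\mu,-\mu)$. $\square$

## 2. Hölder estimates of all orders

In this section $P=\operatorname{OP}(p(\xi))$, where $p\in C^\infty(\mathbb R^n\setminus0)$ is positive, even and homogeneous of degree $2a>0$. Then $P$ has type $a$ and factorization index $a$, cf. (A.1). Its kernel is homogeneous of degree $-n-2a$ away from the origin, and

$$(Pw,w)\ge c\|w\|_{H^a}^2\quad\text{for }w\text{ supported in a fixed bounded set}.\tag{2.1}$$

By (2.1) and [G14], Theorems 3.2, 3.4 and 3.5, the problem $r^+Pu=f$, $\operatorname{supp}u\subset\overline\Omega$, has a solution operator $R$ that maps $C^\infty(\overline\Omega)$ onto $\mathcal E_a(\overline\Omega)$. Moreover, for a fixed $b$ with $\max\{a-1,0\}<b<a$, $b\notin\mathbb N$,

$$\|Rf\|_{C^b(\mathbb R^n)}\le C\|f\|_{\overline C_*^{b-2a}(\Omega)}.\tag{2.2}$$

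Fix $0\le t<1$ and an integer $\ell>a+t$. We write $\|\cdot\|_t$ for the $C^t$-norm, read as the $L_\infty$-norm when $t=0$. A norm of $D^jf$ means the maximum over the derivatives of order $j$.

**Theorem 2.1.** *Let $\Omega$ be smooth and bounded, and let $\tau$ be a weight. The following are equivalent:*

*(i) $p\in\mathcal A^\tau(S^{n-1})$.*

*(ii) There are $C$ and $\lambda_0,\lambda_1,\ldots\ge1$ such that $u=Rf$ satisfies*

$$\|D^k(u/d^a)\|_{\overline C_*^{a+t}(\Omega)}\le C^{k+1}\tau_k^k\sum_{j\le k}\lambda_k^{k-j}\|D^jf\|_t\tag{2.3}$$

*for all $k\ge0$ and all $f$ for which the right-hand side is finite.*

*If (i) holds, and $\partial\Omega$ and $d$ are of class $\mathcal A^\sigma$ with $\sigma\ge\tau$, one can take $\lambda_k=(k+1)\sigma_k$.*

For $(-\Delta)^a$ one has $\tau=1$. No values of $a$ or $t$ are excluded.

*Proof that (i) implies (ii).* Constants $C$ are independent of $k$. We refer to the situation in the last assertion as the $\mathcal A^\sigma$ case.

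*Extension.* Let $\vartheta_i=(i+1)/(k+1)$ and $c_i=\prod_{l\ne i}(1+\vartheta_l)/(\vartheta_l-\vartheta_i)$, for $0\le i,l\le k$. By Lagrange interpolation, $\sum c_i(-\vartheta_i)^j=1$ for $j\le k$. Also $\sum|c_i|\le4^k(k+1)^k/k!\le C^{k+1}$. Extend $f$ to a collar by $\sum c_if(x',-\vartheta_ix_n)$, $x_n<0$, and multiply by an Ehrenpreis cutoff in $x_n$. The resulting function $F$ on $\mathbb R^n$ satisfies

$$\|F\|_\infty\le C^{k+1}\|f\|_\infty,\qquad\|D^kF\|_t\le C^{k+1}\sum_{j\le k}\lambda_k^{k-j}\|D^jf\|_t\tag{2.4}$$

when $\lambda_k$ is large enough. In the $\mathcal A^\sigma$ case $\lambda_k=(k+1)\sigma_k$ suffices, because the coefficients of $D^jg$ in $D^i(g\circ\varkappa)$ have $C^t$-norm at most $C^{i+1}(i!/j!)\sigma_i^{i-j}$.

*Choice of scale.* Let $g$ be a normal coordinate chart, its inverse, $d$, or $d/x_n$. Consider the rescalings $(g(x_0+hx)-g(x_0))/h$. We choose $h_0\le1$ and a weight $\sigma'\ge\tau$ with $\sigma'_k=\tau_k$ as follows.

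- In the $\mathcal A^\sigma$ case, take $h_0=\tau_k/(L\sigma_k)$, with $L$ large and fixed, and $\sigma'=\max\{\tau,h_0\sigma\}$. For $h\le h_0$ the rescalings are then in $\mathcal A^{\sigma'}$ with a constant independent of $k,h,x_0$. Also $C_{\sigma'}\le\max\{C_\sigma,C_\tau\}$.
- In the smooth case, take $\sigma'=\tau$. Only finitely many derivatives enter in Theorem 3.1 for estimates of order $\le k+\ell$. Choose $h_0=h_0(k)$ so small that those of order $\ge2$ are bounded by 1 for all the rescalings.

Put $\lambda=(k+1)\tau_k/h_0$. Take a Littlewood–Paley decomposition $F=\sum_{l\ge0}F_l$, with $\hat F_l$ supported in $|\xi|\le2^{l+1}\lambda$, and in $|\xi|\ge2^{l-1}\lambda$ when $l\ge1$. Applying the reverse Bernstein inequality $k$ times gives

$$\|F_l\|_\infty\le C^{k+1}(2^l\lambda)^{-k-t}\|D^kF\|_t,\qquad l\ge1.\tag{2.5}$$

By (2.2), $u=\sum u_l$ with $u_l=Rr^+F_l\in\mathcal E_a$. Set $h=2^{-l}h_0$. Let $\Theta=h^{2a}\|F_l\|_\infty$ for $l\ge1$, and $\Theta=\|F\|_\infty$ for $l=0$. We claim that

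$$\|D^j(u_l/d^a)\|_\infty\le C^{k+1}(\tau_k2^l\lambda)^jh^{-a}\Theta,\qquad j\le k+\ell.\tag{2.6}$$

*Proof of (2.6).* Let $x_0\in\partial\Omega$ and $\tilde u(x)=u_l(x_0+hx)$. On the rescaled domain, $P\tilde u=\tilde f=h^{2a}F_l(x_0+hx)$. By Bernstein's inequality and (1.1),

$$|D^j\tilde f|\le C(C(k+1)\tau_k)^j\Theta\le C^{k+j+1}[j]_\tau\Theta\quad\text{for all }j.$$

By (2.2), the top-order $C^b$-seminorm of $\tilde u$ is at most $C\Theta$. Since $\tilde u$ vanishes outside the rescaled domain, $|D^i\tilde u(x)|\le C\Theta|x|^{b-i}$ for $i<b$.

In the rescaled normal coordinates, let $\psi_0\in C_0^\infty(Q_2)$ equal 1 on $Q_{3/2}$. Since $b<2a$, Lemma 1.2 and the homogeneity of the kernel show that $\Theta^{-1}P((1-\psi_0)\tilde u)$ is in $\mathcal A^{\sigma'}(Q_1)$ with a fixed constant. The commutator $[P,\psi_0]$ has order $2a-1$, and $b-2a+1>-a$. Hence $[P,\psi_0]\tilde u$ is $O(\Theta)$ in $H^{-a}_{\rm loc}$, and (2.1) gives $\|\psi_0\tilde u\|_{H^a}\le C\Theta$.

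Theorem 3.1 therefore applies to $\psi_0\tilde u/(C^{k+1}\Theta)$, with weights $(\sigma',\tau)$, with $s=\mu=a$, and without boundary operators. Hypothesis (H1) holds uniformly by Lemma 1.2. Hypothesis (H2) follows from (2.1), since $H^{a(a)}=\dot H^a$. We obtain

$$|D^j(\tilde u/x_n^a)|\le C^{k+1}((k+1)\tau_k^2)^j\Theta\quad\text{on }Q_{1/8}^+,\quad j\le k+\ell.$$

Since $(k+1)\tau_k/h=2^l\lambda$, this is (2.6) at points within distance $h/10$ of the boundary.

If $x_0$ has distance $\delta\ge h/10$ from the boundary, use instead the interior estimate after Proposition 3.2, on a ball of radius comparable to $h$. The bounds for $\tilde u$ acquire a factor $C(\delta/h)^b$. Division by $d^a$ gives a factor $C\delta^{-a}$, and $(\delta/h)^b\delta^{-a}\le Ch^{-a}$. This proves (2.6).

*Summation.* For $l\ge1$ and $0\le i\le\ell$, (2.5) and (2.6) give

$$\|D^{k+i}(u_l/d^a)\|_\infty\le C^{k+1}\tau_k^k(2^{-l}h_0)^{a+t-i}\|D^kF\|_t.$$

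By real interpolation between $C^0$ and $C^\ell$, the sum over $l\ge1$ contributes at most $C^{k+1}\tau_k^k\|D^kF\|_t$ to the left side of (2.3). The term $l=0$ contributes at most $C^{k+1}\tau_k^k\lambda^{k+\ell+a}\|F\|_\infty$.

In the $\mathcal A^\sigma$ case, $\lambda=L(k+1)\sigma_k$ and $\lambda^{\ell+a}\le C^{k+1}$. In the smooth case we enlarge $\lambda_k$, or $C$ if $k=0$. Now (2.4) gives (2.3). $\square$

*Proof that (ii) implies (i).* Let $x_0\in\partial\Omega$. Choose Euclidean coordinates with $x_0=0$ and interior normal $(0,1)$. Let $\omega\in\mathbb R^{n-1}$ be a unit vector, and put $u_h=R(e^{i\omega\cdot x'/h})$. Apply (2.3) at the orders $k,\dots,k+\ell$, and interpolate between $C_*^{a+t}$ and $C_*^{a+t+\ell}$. The terms containing $\lambda_k$ are of lower order as $h\to0$, so

$$\limsup_{h\to0}h^{j-a}\|D^j(u_h/d^a)\|_\infty\le C^{j+1}\tau_j^j,\qquad j\ge\ell.$$

By (2.2), a subsequence of $h^{-2a}u_h(hx)$ converges locally uniformly to a function $w$ with bounded $C^b$-seminorm and $|w|\le C(x_n)_+^b$. Since $b<2a$, the equation passes to the limit. Thus on $\mathbb R^n_+$,

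$$Pw=e^{i\omega\cdot x'},\qquad|\partial_n^j(w/x_n^a)|\le C^{j+1}\tau_j^j\quad(j\ge\ell).$$

Average $e^{-i\omega\cdot y'}w(x'+y',x_n)$ over large cubes in $y'$, and pass to a subsequential limit. All these properties are preserved, and the limit has the form $e^{i\omega\cdot x'}U(x_n)$.

By Lemma A.1, $U$ is the function in (A.2). Hence $|e_j|\le C^{j+1}\tau_j^j$ for all $j$. The finitely many $e_j$ with $j<\ell$ are uniformly bounded because $p$ is smooth. By (A.3),

$$|(\omega\cdot\partial_{\xi'})^j(1/p)(0,1)|\le C^{j+1}[j]_\tau,$$

with $C$ independent of $x_0$ and $\omega$. By polarization and homogeneity, all derivatives of $1/p$ at $(0,1)$ satisfy such bounds. Since $\Omega$ is bounded, every unit vector is an interior normal at some point. So $1/p$, and hence $p$, is in $\mathcal A^\tau(S^{n-1})$. $\square$

## 3. The local estimate

Let $\tau\le\sigma$, and let $s$ be admissible. Fix $\psi\in C_0^\infty(Q_4)$ equal to 1 on $Q_3$, and consider $\mathcal P_0=\{r^+\psi P\psi,\ \psi T\psi\}$ on $\mathbb R^n_+$. We assume:

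**(H1)** On $Q_4\times Q_4$, the operators $P$ and $B_j$ are of type $\mu$ and satisfy (1.2)–(1.3), with all constants at most $C_0$. The coefficients of the $S_{jl}$ are in $\mathcal A^\sigma$ with constant $C_0$, and $|p_0(x,0,-1)^{-1}|\le C_0$.

**(H2)** $\|w\|_{H^{\mu(s)}}\le C_0(\|\mathcal P_0w\|_{Y^s}+\|w\|_{H^{\operatorname{Re}\mu-1}})$ for all $w\in\mathcal E_\mu$ supported in $Q_2$.

**(H3)** $u\in\mathcal E_\mu$ is supported in $Q_2$, $\|u\|_{H^{\mu(s)}}\le1$, and the components of $\mathcal P_0u$ are in $\mathcal A^\sigma$ over $Q_1$ with constant $C_0$.

**Theorem 3.1.** *Under (H1)–(H3), $u/x_n^\mu$ satisfies (1.8) on $Q_{1/8}^+$. The constant depends only on $C_0$, $C_\sigma$, $C_\tau$, $\mu$, $s$, the orders and the dimensions. For each $N$, the bounds with $|\alpha|\le N$ require the derivative bounds in (H1) and (H3) only up to a finite order, which depends on $N$ and these parameters.*

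The statements on dependence will be clear from the proof, which occupies the rest of this section.

### 3.1 Conormal derivatives

Let $\chi=\chi_1(x')\chi_2(x_n)\in C_0^\infty(Q_1)$ be real, with both factors equal to 1 on $Q_{1/2}$. Put $u_\alpha=\chi^{|\alpha|}x_n^{\alpha_n}\partial^\alpha u$.

**Proposition 3.2.** $\|u_\alpha\|_{H^{\mu(s)}}\le C^{|\alpha|+1}[|\alpha|]_\sigma$.

*Proof.* For small $t\in\mathbb R^n$, let

$$\Phi_t(x)=(x'+t'\chi(x),\ x_n+t_nx_n\chi(x)).$$

This diffeomorphism preserves $\mathbb R^n_+$ and $\psi$. By (1.6), $t\mapsto u\circ\Phi_t$ is smooth with values in $\mathcal E_\mu$. Its derivatives at $t=0$ are the $u_\alpha$. Set $\mathcal P_t=\Phi_t^*\mathcal P_0(\Phi_t^*)^{-1}$. We first show that

$$\|\partial_t^\beta\mathcal P_t\|_{H^{\mu(s)}\to Y^s}\le C^{|\beta|+1}[|\beta|]_\sigma.\tag{3.1}$$

Apply (1.4) with $\varkappa=\Phi_t$. Then $M=I+\sum t_iM_i(x,y)$ with smooth $M_i$. Apart from the factor $\psi(x)\psi(y)$, the homogeneous terms, the rescaled remainders and the regular part of the new kernel are $\mathcal A^\sigma$ functions of

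$$t,\quad\xi,\quad x,\quad y,\quad\chi(x),\quad\chi(y),\quad\nabla\chi(y),\quad M_i(x,y).$$

Consequently each *fixed* seminorm of $\partial_t^\beta$ of the pair (classical amplitude, smooth kernel) is at most $C^{|\beta|+1}[|\beta|]_\sigma$.

The pairs defining operators of type $\mu$ form a closed subspace of this Fréchet space. It contains the transformed pairs, hence also their $t$-derivatives. By (1.7) and the closed graph theorem, the operator norm is a continuous seminorm on this subspace. This proves (3.1) for $P$ and the $B_j$. For the local boundary terms, (3.1) follows from the chain rule and

$$\gamma_{\mu,l}(w\circ\Phi_t)=(1+t_n\chi_1)^{\mu+l}(\gamma_{\mu,l}w)\circ\Phi_t .$$

Now differentiate $\mathcal P_t(u\circ\Phi_t)=(\mathcal P_0u)\circ\Phi_t$ at $t=0$, and apply (H2) to $u_\alpha$. The weak norm is handled by the identities

$$u_{\alpha+e_j}=\chi\partial_ju_\alpha-|\alpha|(\partial_j\chi)u_\alpha\quad(j<n),$$

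$$u_{\alpha+e_n}=\chi x_n\partial_nu_\alpha-(|\alpha|x_n\partial_n\chi+\alpha_n\chi)u_\alpha .$$

They give $\|u_{\alpha+e_j}\|_{H^{\operatorname{Re}\mu-1}}\le C(|\alpha|+1)\|u_\alpha\|_{H^{\mu(s)}}$. Put $y_k=\max_{|\alpha|=k}\|u_\alpha\|_{H^{\mu(s)}}/[k]_\sigma$. Using (1.1), we find

$$y_0\le1,\qquad y_k\le C^{k+1}+\sum_{l=1}^kC^{l+1}y_{k-l}.$$

Hence $y_k$ grows at most geometrically. $\square$

The same proof works without a boundary, with $\Phi_t(x)=x+t\chi(x)$ and ordinary Sobolev spaces. It gives the *interior estimate* $u\in\mathcal A^\sigma(Q_{1/2})$, with the same uniformity.

### 3.2 Expansion at the conormal direction

Fix $N\ge1$ and put

$$\lambda=N\sigma_N,\qquad\kappa=\tau_N,\qquad\nu=m-\mu,\qquad Z^\alpha=D_{x'}^{\alpha'}L_-^{\alpha_n}.$$

We write $X\lesssim Y$ for $X\le C^NY$, with $C$ independent of $N$. Fixed powers of $\lambda$ and $\kappa$ are $\lesssim1$. All orders $j$ of differentiation below are at most $N+O(1)$, so that $[j]_\sigma\lesssim\lambda^j$.

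Let $\chi_N\in C_0^\infty(Q_{1/2})$ be Ehrenpreis cutoffs equal to 1 on $Q_{1/4}$. Put $u_N=\chi_Nu$ and $v=L_+^\mu u_N$. Let $f_N$ be the result of applying the integral term of (1.2), for the operator $P$, to $u_N$. By (H3), Lemma 1.2 1° and Proposition 3.2,

$$|\partial^\alpha f_N|\lesssim\lambda^{|\alpha|}\ \text{ on }Q_{1/8}^+,\qquad\|x_n^{\alpha_n}\partial^\alpha u_N\|_{H^{\operatorname{Re}\mu}}\lesssim\lambda^{|\alpha|}.\tag{3.2}$$

The second bound implies that, for each fixed $\varepsilon>0$,

$$\int(\lambda+|\xi'|)^l\|\hat v(\xi',\cdot)\|_{L_2}\,d\xi'\lesssim\lambda^l,\qquad\sup_{x'}\|Z^\alpha v(x',\cdot)\|_{L_2(x_n>\varepsilon)}\lesssim\lambda^{|\alpha|}.\tag{3.3}$$

The first estimate follows from $|(1+i\xi_n)^\mu|\le C\langle\xi\rangle^{\operatorname{Re}\mu}\langle\xi'\rangle^{|\mu|}$ and the Cauchy–Schwarz inequality. For the second, split $u_N$ by an Ehrenpreis cutoff in $x_n$ into parts supported in $x_n\ge\varepsilon/4$ and in $x_n\le\varepsilon/2$. All derivatives of the first part are controlled by (3.2). For the second part, let $L_-^{\alpha_n}$ fall on the kernel $e^{-x_n}I^{-\mu-1}$. Its derivatives of order $j$ are bounded by $C^{j+1}j!\,e^{-x_n/2}$ for $x_n\ge\varepsilon/4$.

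With $\tilde\chi_N(y)=\chi_N(y/2)$, we have $f_N=p^{(N)}(x,D)u_N$, where

$$p^{(N)}(x,\xi)=(2\pi)^{-n}\iint e^{-iz\cdot\eta}\tilde\chi_N(x+z)\,q(x,x+z,\xi+\eta)\,dz\,d\eta.\tag{3.4}$$

Integration by parts in $z$ gives

$$|\partial_x^\beta p^{(N)}|\lesssim\lambda^{|\beta|}\langle\xi\rangle^{|m|}.\tag{3.5}$$

**Lemma 3.3.** *For $x\in Q_{1/4}$, $0\le J\le N$ and $\pm\xi_n>0$,*

$$p^{(N)}(x,\xi)(1+i\xi_n)^{-\mu}=\sum_{j<J}\sum_{|\gamma|\le j}c_{j\gamma}^\pm(x)\,\xi'^\gamma(1-i\xi_n)^{\nu-j}+\mathcal R_J(x,\xi),$$

*where*

$$|\partial^\beta c_{j\gamma}^\pm|\le C^{1+j+|\beta|}[|\beta|]_\sigma\,\kappa^j\lambda^{j-|\gamma|},\tag{3.6}$$

$$|\partial_x^\beta\mathcal R_J|\lesssim\lambda^{|\beta|}\kappa^J(\lambda+|\xi'|)^{J+|m|}\langle\xi_n\rangle^{\operatorname{Re}\nu-J}\quad\text{for }J+|\beta|\le N+O(1).\tag{3.7}$$

*The differences $c_{j\gamma}^+-c_{j\gamma}^-$ vanish to infinite order at $x_n=0$, and $c_{00}^-$ is a nonzero constant multiple of $p_0(x,0,-1)$.*

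*Proof.* Let $|\xi_n|\ge\max\{2R_0,4\}$. Expand $q$ in (3.4) by Taylor's formula to order $J$ at $(0,\xi_n)$, with increment $\vartheta=(\xi',0)+\eta$. The derivatives $\partial_{x,y}^\beta$ of the Taylor remainder are

$$\lesssim\lambda^{|\beta|}(\kappa|\vartheta|/|\xi_n|)^J\langle\vartheta\rangle^{|m|}|\xi_n|^{\operatorname{Re}m}.$$

For $|\vartheta|\le|\xi_n|/2$ this follows from (1.3). Otherwise it follows by estimating $q$ and each Taylor term separately.

Integration by parts in $z$ supplies a factor $(1+|\eta|/\lambda)^{-J-|m|-n-1}$. Since $|\vartheta|\le(\lambda+|\xi'|)(1+|\eta|/\lambda)$, the contribution of this remainder to $\mathcal R_J$ satisfies (3.7).

The Taylor polynomial contributes to $p^{(N)}$ exactly

$$\sum_{|\alpha|<J}\frac1{\alpha!}((\xi',0)+D_y)^\alpha(\partial_\xi^\alpha q)(x,y,0,\xi_n)\Big|_{y=x}.$$

Replace $q$ here by $\sum_{i<J-|\alpha|}q_i$. By (1.3), the error is again allowed by (3.7). What is left is $\sum_{l<J}g_l^\pm(x,\xi')|\xi_n|^{m-l}$, where

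$$g_l^\pm=\sum_{i+|\alpha|=l}\frac{((\xi',0)+D_y)^\alpha}{\alpha!}(\partial_\xi^\alpha q_i)(x,y,0,\pm1)\Big|_{y=x}=\sum_{j+|\gamma|=l}\frac{\xi'^\gamma}{\gamma!}\partial_{\xi'}^\gamma p_j(x,0,\pm1).$$

The second equality is the usual formula for the symbol defined by an amplitude. By the first expression, (1.1) and (1.3), the coefficients of $g_l^\pm$ satisfy (3.6) with $j=l$. By the second expression and (1.5), $g_l^--e^{i\pi(m-2\mu-l)}g_l^+$ vanishes to infinite order at $x_n=0$.

With $\zeta=(1-i\xi_n)^{-1}$, we have for $\pm\xi_n\ge4$

$$|\xi_n|^{m-l}(1+i\xi_n)^{-\mu}=e^{\pm i\pi(m-2\mu-l)/2}(1-i\xi_n)^{\nu-l}(1-\zeta)^{m-l}(1-2\zeta)^{-\mu}.$$

The product of the last two factors does not depend on the sign. It is holomorphic and bounded by $C^{l+1}$ for $|\zeta|\le\frac13$. Expanding it to order $J-l$ gives all the assertions for large $|\xi_n|$. For the remaining bounded range of $\xi_n$, (3.7) follows termwise from (3.5) and (3.6). $\square$

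### 3.3 Normal derivatives

*Proof of Theorem 3.1.* Write $c_{j\gamma}=c_{j\gamma}^-$ and $b_{j\gamma}=c_{j\gamma}^+-c_{j\gamma}^-$. Let $\Pi$ be the Fourier multiplier $1_{\xi_n>0}$.

The operator $L_-^\nu$ induces an isomorphism of $L_2(\mathbb R_+)$ onto $\mathcal X=\overline H^{-\operatorname{Re}\nu}(\mathbb R_+)$. We norm $\mathcal X$ so that it is an isometry. For functions of $x$, let $\|\cdot\|_*$ be the supremum over $x'\in\,]-\frac18,\frac18[^{n-1}$ of the $\mathcal X$-norm of the restriction to $x_n>0$. With $A\ge1$ to be chosen, put

$$V_\alpha=\|L_-^\nu Z^\alpha v\|_*,\qquad w_\alpha=(A\lambda)^{|\alpha'|}(A^2\kappa\lambda)^{\alpha_n},\qquad E=\max_{|\alpha|\le N}V_\alpha/w_\alpha .$$

Here $E<\infty$ by Lemma 1.3. We shall show that $E\lesssim1$. When $\alpha_n=0$, (3.3) gives $V_\alpha\lesssim w_\alpha$, so assume $\alpha_n\ge1$.

Apply Leibniz' rule to $Z^\alpha f_N$. In the term where $\partial_x^\beta$ falls on the symbol, use Lemma 3.3 with $J=\alpha_n-\beta_n$. With $\delta=\alpha-\beta+(\gamma,-j)$, and constants $\epsilon_\beta$ of modulus 1 with $\epsilon_0=1$, this gives

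$$Z^\alpha f_N=\sum_{\beta\le\alpha}\epsilon_\beta\binom\alpha\beta\Big[\sum_{j<J}\sum_{|\gamma|\le j}\big(\partial^\beta c_{j\gamma}+(\partial^\beta b_{j\gamma})\Pi\big)L_-^\nu Z^\delta v+(\partial_x^\beta\mathcal R_J)(x,D)Z^{\alpha-\beta}v\Big].\tag{3.8}$$

Note that $|\delta|\le N$. Since $\Pi$ does not preserve supports, in the terms containing it we separate the layers at the boundary:

$$Z^\delta v=e^+r^+Z^\delta v-\sum_{l<\delta_n}\gamma_0\big(r^+Z^{(\delta',\delta_n-1-l)}v\big)\otimes L_-^l\delta_0(x_n),\tag{3.9}$$

where $\delta_0$ is the Dirac measure.

Fix an integer $n_1\ge|\nu|+2$. Multiplier norms on $\mathcal X$ are bounded by $C^{n_1}$-norms. Let $\phi(x_n)=\phi_1(x_n/\varepsilon)$, where $\phi_1\in C_0^\infty(]-3,3[)$ equals 1 on $[-2,2]$. Since $b_{00}$ vanishes to infinite order at $x_n=0$, we can fix $\varepsilon\le\frac1{24}$, independently of $N$, so that $\phi c_{00}^{-1}b_{00}$ has multiplier norm at most $\frac14$.

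Multiply (3.8) by $\phi c_{00}^{-1}$ and solve for $\phi L_-^\nu Z^\alpha v$. There are four kinds of terms. The constants in their estimates do not depend on $A$.

*(a) Data and remainders.* By (3.2), the term with $f_N$ is $\lesssim w_\alpha$. By (3.3), so is $\|(1-\phi)L_-^\nu Z^\alpha v\|_*$.

A symbol $\rho(x_n,\xi_n)$ supported in $|x_n|\le1$, with $|\partial_{x_n}^i\rho|\le\langle\xi_n\rangle^{\operatorname{Re}\nu}$ for $i\le n_1$, defines a bounded operator $L_2(\mathbb R)\to H^{-\operatorname{Re}\nu}(\mathbb R)$. To see this, take its Fourier transform in $x_n$, and note that multiplication by $e^{ix_n\theta}$ has norm $O(\langle\theta\rangle^{|\nu|})$ on the latter space. Apply this for each $\xi'$. By (3.7) and (3.3), the remainders contribute $\lesssim\kappa^{\alpha_n}\lambda^{|\alpha|}\le w_\alpha$.

*(b) The leading term containing $\Pi$.* For $\beta=0$ and $j=0$, the first term of (3.9) contributes at most $\frac14V_\alpha$.

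*(c) The other terms without layers.* We have $\binom\alpha\beta[|\beta|]_\sigma\le\lambda^{|\beta|}$ and

$$\lambda^{|\beta|}\kappa^j\lambda^{j-|\gamma|}w_\delta\le A^{-|\beta|-j}w_\alpha.\tag{3.10}$$

By (3.6), each such term is at most $C(C/A)^{|\beta|+j}Ew_\alpha$. For large $A$, their sum over $\gamma$ and $(\beta,j)\ne(0,0)$ is at most $CA^{-1}Ew_\alpha$.

*(d) The layers.* For $x_n>0$, rotation of the contour gives

$$h_l(x_n):=\Pi L_-^{\nu+l}\delta_0=\frac i{2\pi}\int_0^\infty e^{-x_ny}(1+y)^{\nu+l}\,dy.$$

Hence $|\partial_n^ih_l|\le C^{l+1}l!\,x_n^{-l-n_2}$ for $i\le n_1$ and $0<x_n\le1$, with a fixed integer $n_2$. Apply Taylor's formula of order $l+n_2$ at $x_n=0$ to the derivatives of $b_{j\gamma}$, whose Taylor coefficients all vanish. The power of $x_n$ and the factorial cancel those in the bound for $h_l$. By (3.6) and $[l]_\sigma\le\lambda^l$,

$$\|\phi c_{00}^{-1}(\partial^\beta b_{j\gamma})h_l\|_*\le C^{1+j+|\beta|+l}[|\beta|]_\sigma\,\lambda^l\kappa^j\lambda^{j-|\gamma|}.$$

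Integration by parts shows that

$$\sup_{x_n\ge0}|g(x_n)|^2\le2\|g\|_{L_2(\mathbb R_+)}\|L_-g\|_{L_2(\mathbb R_+)}.\tag{3.11}$$

So the boundary value in (3.9) is at most $\sqrt2\,Ew_\delta(A^2\kappa\lambda)^{-l-1/2}$. By (3.10), the sum over all $l,\beta,j,\gamma$ is at most $CA^{-1}Ew_\alpha$ for large $A$.

Altogether,

$$V_\alpha\le\tfrac14V_\alpha+CA^{-1}Ew_\alpha+C^Nw_\alpha .$$

Fix $A$, independently of $N$, so that $CA^{-1}\le\frac14$. Then $E\lesssim1$.

By (3.11), $|\partial^\alpha v|\lesssim\lambda^{|\alpha|}\kappa^{\alpha_n}$ on $Q_{1/8}^+$ for $|\alpha|<N$. On this set $v=L_+^\mu u$, which is independent of $N$. Taking $N=|\alpha|+1$ and using (1.1), we obtain (1.8) for $v$. Lemma 1.3 completes the proof. $\square$

The same calculation gives a mapping property.

**Proposition 3.4.** *Let $P$ be of type $\mu$ and class $(\sigma,\tau)$, not necessarily elliptic, with $\operatorname{Re}\mu>-1$. If $u\in\mathcal E_\mu$ has compact support and $u/x_n^\mu\in\mathcal A^\sigma$ near $0$, then $r^+Pu$ satisfies (1.8) near $0$.*

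*Proof.* After a dilation and a cutoff we can use the notation above. The second estimate in (3.2) follows from Leibniz' rule, since $e^+x_n^\mu\in H^{\operatorname{Re}\mu}_{\rm loc}$. So (3.3) holds. Together with Lemma 1.3, this gives $E\lesssim1$.

Multiply (3.8) by $\phi$ and estimate its right side as in (a)–(d). This gives $\|\phi Z^\alpha f_N\|_*\lesssim w_\alpha$. The assertion follows from Sobolev's inequality in $x_n$ and the regularity of the kernel off the diagonal. $\square$

## 4. General boundary conditions

We call $\mathcal P=\{r^+P,T\}$ *elliptic* if $P$ is elliptic and there is an admissible $s_0$ such that, for all $s\ge s_0$:

- the map (1.7) is Fredholm;
- $u\in H^{\mu(s_0)}$ and $\mathcal Pu\in Y^s$ imply $u\in H^{\mu(s)}$.

By Theorems 3.2, 4.1–4.3 and 4.8 of [G14], and the parametrices constructed there, this holds in the following cases.

1. $P$ has type and factorization index $\mu_0$, or is a $\mu_0$-reducible system. Here $\mu=\mu_0-M$ and $T=(\gamma_{\mu,0},\dots,\gamma_{\mu,M-1})$. The case $M=0$ is the homogeneous Dirichlet problem.
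2. $P$ has type and factorization index $\mu_0$, $\mu=\mu_0-1$, and $T$ is the Neumann operator $\gamma_{\mu,1}$ or a nonlocal operator $\gamma_0r^+B$. The associated $\psi$do on the boundary, $S_N$ or $S'_B$ in [G14], is assumed elliptic.

**Theorem 4.1.** *Let $\mathcal P$ be elliptic, with $P$ and the $B_j$ of class $(\sigma,\tau)$, and let $u\in H^{\mu(s_0)}(\overline\Omega)$. Assume that near a point $x_0\in\partial\Omega$, the boundary, the coefficients of the $S_{jl}$, and the data $r^+Pu$ and $Tu$ are of class $\mathcal A^\sigma$.*

*Then $u/x_n^\mu$ satisfies (1.8) in normal coordinates near $x_0$. In particular, it is of class $\mathcal A^{\sigma\tau}$ up to the boundary, and of class $\mathcal A^\sigma$ in the tangential variables.*

*Proof.* Let $\zeta$ be a smooth cutoff supported where the data are smooth. Let $\zeta_1$ be another such cutoff, equal to 1 near $\operatorname{supp}\zeta$. Modulo smooth data,

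$$\mathcal P(\zeta u)=\zeta\mathcal Pu+[\mathcal P,\zeta]\zeta_1u .$$

The commutator has the same form as $\mathcal P$, with all orders lowered by 1. So $\zeta_1u\in H^{\mu(s)}$ implies $\zeta u\in H^{\mu(s+1)}$. By iteration, $\zeta u\in\mathcal E_\mu$.

Normal coordinates at $x_0$ are of class $\mathcal A^\sigma$. By Lemma 1.2, (H1) holds after a dilation. The Fredholm property gives an a priori estimate in which any weaker norm serves as error term. It implies (H2), because $(1-\psi)\mathcal P$ is smoothing on distributions supported in $Q_2$.

Take $\zeta\in C_0^\infty(Q_2)$ equal to 1 on $Q_{3/2}$. The kernels are $\mathcal A^\sigma$ off the diagonal, so a multiple of $\zeta u$ satisfies (H3). Now apply Theorem 3.1. $\square$

At interior points, the interior estimate shows in the same way that $u$ is $\mathcal A^\sigma$ wherever $Pu$ is. When all of $\partial\Omega$ is of class $\mathcal A^\sigma$, we can therefore choose $d\in\mathcal A^\sigma(\overline\Omega)$: take the solution of $-\Delta d=1$, $d|_{\partial\Omega}=0$, and use Hopf's lemma.

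**Theorem 4.2.** *Let $\mathcal P$ be elliptic, with $\operatorname{Re}\mu>-1$ and with $P$ and the $B_j$ of class $(\sigma,1)$. Let $\partial\Omega$, $d$ and the $S_{jl}$ be of class $\mathcal A^\sigma$. Then*

$$\mathcal P\colon e^+d^\mu\mathcal A^\sigma(\overline\Omega)\to\mathcal A^\sigma(\overline\Omega)\times\mathcal A^\sigma(\partial\Omega)^M$$

*is Fredholm, with the same kernel and index as (1.7).*

*Proof.* The mapping property follows from Proposition 3.4 at boundary points, and from (3.5) at interior points. By Theorem 4.1, every solution in $H^{\mu(s_0)}$ with $\mathcal A^\sigma$ data belongs to the space on the left. So the kernels agree, and the new range is the intersection of the old one with the $\mathcal A^\sigma$ data.

Restrictions of polynomials are dense in $Y^{s_0}$. The old range is closed and of finite codimension, so it has a complement consisting of such data. Hence the codimensions agree. $\square$

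**Example 4.3.** For $(-\Delta)^a$ on an $\mathcal A^\sigma$ domain, the homogeneous Dirichlet problem defines a bijection $e^+d^a\mathcal A^\sigma(\overline\Omega)\to\mathcal A^\sigma(\overline\Omega)$. On $e^+d^{a-1}\mathcal A^\sigma(\overline\Omega)$, the nonhomogeneous Dirichlet problem is bijective and the Neumann problem is Fredholm.

## Appendix. Half-space solutions and optimality

Let $p$ be as in Section 2, and let $\omega\in\mathbb R^{n-1}$ be a unit vector. We use the Wiener–Hopf method, cf. Eskin [E81]. Since $p$ is even, $\log(p(\omega,\xi_n)(1+\xi_n^2)^{-a})$ is smooth on the circle $\mathbb R\cup\{\infty\}$. Splitting its Fourier series, write it as $g+\bar g$, with $g$ smooth on the circle and holomorphic for $\operatorname{Im}\xi_n<0$. Then

$$p(\omega,\xi_n)=|p_+(\xi_n)|^2,\qquad p_+=(1+i\xi_n)^ae^g,\qquad\frac1{p_+}\sim\sum_{j\ge0}e_j(i\xi_n)^{-a-j}\quad(\xi_n\to\pm\infty).\tag{A.1}$$

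The function $\mathcal K=\mathcal F^{-1}(1/p_+)$ is supported in $x_n\ge0$ and decreases rapidly. At $0$ it has the expansion $\sum e_jI^{a-1+j}$. With $c=1/\overline{p_+(0)}$, put

$$U=c\int_0^{x_n}\mathcal K(y)\,dy,\qquad V=U/x_n^a;\qquad\text{then}\quad V^{(j)}(0)=\frac{c\,j!\,e_j}{\Gamma(a+j+1)}.\tag{A.2}$$

The function $U$ and all derivatives of $V$ are bounded. Setting $z=1/\xi_n$ in (A.1) gives an identity of Taylor series at $z=0$:

$$\frac1{p(z\omega,1)}\sim\Big|\sum_je_j(-iz)^j\Big|^2.\tag{A.3}$$

**Lemma A.1.** *Let $b$ be as in (2.2). Then $U$ is the only polynomially bounded function in $C^b_{\rm loc}(\mathbb R)$, supported in $x_n\ge0$, with $r^+p(\omega,D_n)U=1$.*

*Proof.* Put $v=p_+(D_n)U$. The multipliers $p_+^{\pm1}$ preserve support in $\overline{\mathbb R}_+$, and their complex conjugates preserve support in $\overline{\mathbb R}_-$. So the problem means that $v-ce^+1$ is supported at $0$. This difference is locally in $C_*^{b-a}$ with $b-a>-1$, so it vanishes. $\square$

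By a *solution* we now mean a bounded function $u\in\mathcal E_a(\overline{\mathbb R}{}^n_+)$ with $r^+Pu=f$.

**Theorem A.2.** *1° For every $p$, $\omega$ and weight $\sigma$, there is a solution with $f\in\mathcal A^\sigma(\mathbb R^n)$ and*

$$|\partial_n^j(u/x_n^a)(0)|\ge c_1^j[j]_\sigma|e_j|,\qquad j\ge1,$$

*for some $c_1>0$. If $u/x_n^a\in\mathcal A^{\sigma\tau}$ near $0$ for a weight $\tau$, then the Taylor coefficients of $p(z\omega,1)$ at $0$ are $O(C^j\tau_j^j)$. In particular, regularity is lost for every operator for which this Taylor series diverges.*

*2° Let $0<a<1$, and let $\tau$ be an unbounded weight. There is a symbol $p\in\mathcal A^\tau(S^{n-1})$, arbitrarily close to $|\xi|^{2a}$ in $C^\infty(S^{n-1})$, with the following properties. For every $\sigma$, the solution from 1° with $\omega=(1,0,\dots,0)$ satisfies*

$$|\partial_n^j(u/x_n^a)(0)|\ge c_1^j[j]_{\sigma\tau}.$$

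*There is also a solution, periodic in $x'$ and with $f=0$ for $x_n<1$, such that for large $j$*

$$\sup_{x'}|\partial_n^j(u/x_n^a)(x',0)|\ge c_1^j[j]_{\tau^2}.$$

*Proof.* 1°. With $k_l=l\sigma_l$, take

$$f=\sum_{l\ge1}e^{-l}e^{ik_l\omega\cdot x'},\qquad u=\sum_{l\ge1}e^{-l}k_l^{-2a}e^{ik_l\omega\cdot x'}U(k_lx_n).$$

By (1.1), $\sum_le^{-l}k_l^j\le C^{j+1}[j]_\sigma$, so $f\in\mathcal A^\sigma$. Moreover,

$$\partial_n^j(u/x_n^a)(0)=V^{(j)}(0)\sum_le^{-l}k_l^{j-a}.$$

The term $l=j$ gives the lower bound. The statement on Taylor coefficients follows from (A.3).

2°. For small $\epsilon>0$, consider the measure

$$\mathfrak m=\delta_1+\epsilon\sum_{l\ge1}e^{-l}(\delta_{\tau_l}+\delta_{1/\tau_l}).$$

Its moments $M_j=\int\rho^{\pm j}\,d\mathfrak m(\rho)$ are nondecreasing in $j\ge0$. By (1.1),

$$\epsilon e^{-j}\tau_j^j\le M_j\le C^{j+1}\tau_j^j.\tag{A.4}$$

In the $(\xi_1,\xi_n)$-plane, define

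$$p=\Big|\int(\rho|\xi_1|+i\xi_n)^{-a}\,d\mathfrak m(\rho)\Big|^{-2}.$$

This symbol is even and homogeneous, and $p(z,1)=|\int(1-i\rho z)^{-a}d\mathfrak m|^{-2}$. Differentiate under the integral sign on the lines $\xi_1=1$ and $\xi_n=1$. By (A.4), $p\in\mathcal A^\tau(S^1)$, and $p\to1$ in $C^\infty(S^1)$ as $\epsilon\to0$.

If $n>2$, use $|\xi|^{2a}H(\xi_1/|\xi|,\xi_n/|\xi|)$, where $H$ is the harmonic extension of $p|_{S^1}$. Its Fourier series shows that $H$ is $\mathcal A^\tau$ on the closed disc.

For $\operatorname{Im}\xi_n\le0$ we have $\int(\rho+i\xi_n)^{-a}d\mathfrak m=(1+i\xi_n)^{-a}(1+O(\epsilon))$. So this integral can serve as $1/p_+$, and

$$\mathcal K(x_n)=I^{a-1}\int e^{-\rho x_n}\,d\mathfrak m(\rho),\qquad|e_j|=\frac{\Gamma(a+j)}{j!\,\Gamma(a)}M_j .$$

With (A.4) and 1°, this proves the first lower bound.

For the second, let $0\le\phi\in C_0^\infty(]1,2[)$ have integral 1. With $k=k_j=\lfloor j\tau_j\rfloor$, put

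$$v_j(z)=\int\mathcal K(y-z)\phi(y/k)\,dy,\qquad U_j=\mathcal K*e^+v_j,\qquad V_j=U_j/x_n^a .$$

By the support properties of the factors, $r^+p(\omega,D_n)U_j=\phi(x_n/k)$. The functions $U_j$, and each derivative of $V_j$, are bounded uniformly in $j$. Hence

$$u=\sum_{j\ge1}e^{-j}k_j^{-2a}e^{ik_jx_1}U_j(k_jx_n)$$

is a solution with $f=0$ for $x_n<1$. Evaluating beta integrals, we find

$$\Gamma(a)(a+j)V_j^{(j)}(0)=\sum_{i=0}^j(-1)^{j-i}M_{j-i}\,v_j^{(i)}(0)\prod_{l=j-i}^{j-1}\frac{l+1}{l+a}.\tag{A.5}$$

We show that the term $i=0$ dominates. Since $a<1$, $\mathcal K$ is completely monotone. So $v_j$ is log-convex on $[0,k/2]$, and all its derivatives are nonnegative there. Also

$$v_j(0)\ge k\mathcal K(2k)\ge c_2k^ae^{-3j},\qquad v_j(k/2)\le k\mathcal K(k/2)\le Ck^a .$$

For $1\le i\le j$ and $z=ik/(2j)$, log-convexity gives $v_j(z)\le C^iv_j(0)$. Taylor's formula then gives

$$v_j^{(i)}(0)\le i!\,z^{-i}v_j(z)\le(Cj/k)^iv_j(0).$$

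In (A.5), the product is at most $a^{-i}$ and $M_{j-i}\le M_j$. Since $j/k_j\to0$, the term $i=0$ dominates for large $j$. Hence $|V_j^{(j)}(0)|\ge c_3^j\tau_j^j$.

The $k_j$ are distinct integers. So $e^{-j}k_j^{j-a}V_j^{(j)}(0)$ is a Fourier coefficient of $\partial_n^j(u/x_n^a)(\cdot,0)$, and the second lower bound follows. $\square$

**Remark A.3.** Multiplying these solutions by a cutoff gives solutions on a smooth bounded domain with a flat boundary piece. Where the cutoff equals 1, the data change by an $\mathcal A^\tau$ function. Thus, for every pair $\tau\le\sigma$ with $\tau$ unbounded, the class $\mathcal A^{\sigma\tau}$ in Theorem 4.1 cannot be replaced by a smaller class $\mathcal A^\varrho$.

For arbitrary weights $\sigma$ and $\tau$, Theorem 4.1 gives the class $\mathcal A^{\max\{\sigma,\tau\}\tau}$, and Theorem A.2 shows that this is optimal for local regularity in the half-space. For $G^s$ data and $G^r$ symbols, the optimal Gevrey order is therefore $\max\{s,r\}+r-1$.
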